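\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\la{\lambda}
\def\lb{\bar\lambda}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\title{Cycles of cyclotomic edge-colourings and the\\ Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(4,5)$-colouring of $K_n$ is a colouring of its edges in which any four vertices span at least five colours. Let $f(n,4,5)$ denote the least number of colours in such a colouring. Erd\H{o}s and Gy\'arf\'as showed that $f(n,4,5)\geq 5(n-1)/6$, and probabilistic methods have since given $f(n,4,5)=5n/6+o(n)$. We show that the error term is bounded, so that $f(n,4,5)=5n/6+O(1)$. We also prove that $f(n,4,5)\geq\lceil(5n+2)/6\rceil$ for $n\geq 11$, and that equality holds for every $n$ in an infinite arithmetic progression. Our colourings are built from pieces which are linear on the cyclotomic classes of a finite field.
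\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{$(4,5)$-colouring} of the complete graph $K_n$ is a colouring of its edges, not necessarily proper, in which every set of four vertices spans at least five colours. For brevity we will call such a colouring \emph{good}. The least number of colours in a good colouring of $K_n$ is denoted by $f(n,4,5)$.

The problem of determining $f(n,4,5)$ was raised by Erd\H{o}s and Gy\'arf\'as~\cite{EG} in their study of generalised Ramsey numbers. They showed that $5(n-1)/6\leq f(n,4,5)\leq n+1$. The leading coefficient remained unknown for $25$ years, until Bennett, Cushman, Dudek and Pra{\l}at~\cite{BCDP} proved that $f(n,4,5)=5n/6+o(n)$. Joos and Mubayi~\cite{JM} then gave a shorter proof using conflict-free hypergraph matchings. Both proofs colour most of the edges at random and spend an unbounded number of further colours on the edges that remain. They leave open whether the lower bound is correct to within an additive constant. Our first result shows that it is.

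\begin{thm}\label{t:main}
There is a constant $C_0$ such that $f(n,4,5)\leq 5n/6+C_0$ for all $n\geq4$. Hence $f(n,4,5)=5n/6+O(1)$.
\end{thm}

At this level of precision the lower bound can be improved.

\begin{thm}\label{t:lower}
If $n\geq 11$ then $f(n,4,5)\geq\lceil(5n+2)/6\rceil$. The inequality is strict if $n\equiv 8$ or $n\equiv 10\bmod 18$.
\end{thm}

Our last main result shows that this bound is attained on a set of positive density. To our knowledge it gives the first infinite family of exact values of $f(n,4,5)$.

\begin{thm}\label{t:exact}
The equality $f(6x+1,4,5)=5x+2$ holds
\begin{enumerate}[(i)]
\item for all sufficiently large primes $x\equiv 72001\bmod 144000$, and
\item for all sufficiently large $x\equiv1\bmod M$, where $M$ is a certain positive integer.
\end{enumerate}
\end{thm}

We do not determine $f(n,4,5)$ for every large $n$, and we have not estimated $C_0$ or $M$. Part (ii) and Theorem~\ref{t:main} use the high girth Steiner systems of Delcourt and Postle~\cite{DP}. Part (i) does not.

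An \emph{alternating cycle} is a cycle on four vertices in which each edge has the same colour as the opposite edge. Such cycles are the main obstacle to building good colourings. If a Latin square is viewed as a colouring of $K_{n,n}$ then its alternating cycles are its intercalates. Allsop~\cite{All} characterised the quadratic Latin squares without intercalates by the following method. The square is linear on each of two cyclotomic classes, and one records the sequence of classes met by a putative cycle. For a fixed sequence the cycle is the solution of a linear system. So its existence depends only on the characters of some explicit polynomials in the parameters of the square, and these characters can be studied using the Weil bound.

We apply this method to colourings which are linear on each of many cyclotomic classes. A difficulty pointed out in~\cite{All} is to decide when the resulting polynomials are multiplicatively independent. We overcome it by giving each linear piece its own parameters. We then combine the resulting colourings along the blocks of a design, as is done for Latin squares in~\cite{All}.

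Several other ingredients have earlier sources. Colourings made of two-coloured triangles are the basis of~\cite{BCDP,JM}. Developing blocks under a group of affine maps is due to Wilson~\cite{Wil}; see~\cite{BP} for the use of character sums in that setting. Character conditions were used to exclude small configurations from Steiner triple systems in~\cite{FGG} and from quasigroups in~\cite{DW}. Our frames are modelled on those of Stinson~\cite{Sti}.

In \S\ref{s:back} we describe the structure of good colourings and state the results that we need from elsewhere. We prove Theorem~\ref{t:lower} in \S\ref{s:lower}. In \S\ref{s:frames} we introduce frames and show how to combine them. In \S\ref{s:cyc} we construct frames over finite fields and analyse their alternating cycles. In \S\ref{s:proofs} we eliminate those cycles and prove Theorems~\ref{t:main} and~\ref{t:exact}. Some open questions are given in \S\ref{s:conc}.

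\section{Background}\label{s:back}

A \emph{cherry} is a pair of edges $uv,uw$ of the same colour. These edges are its \emph{legs}, $u$ is its \emph{centre}, $v$ and $w$ are its \emph{leaves}, and $vw$ is its \emph{base}. The legs and base form the \emph{triangle} of the cherry. A vertex \emph{misses} a colour if it lies on no edge of that colour. The following description is essentially known~\cite{EG,BCDP}.

\begin{lem}\label{l:char}
A colouring of $K_n$, with $n\geq4$, is good if and only if
\begin{enumerate}[(i)]
\item each component of each colour class is a single edge or a cherry,
\item the triangles of distinct cherries are edge-disjoint,
\item the centre of each cherry misses the colour of its base, and
\item there is no alternating cycle.
\end{enumerate}
\end{lem}
\begin{proof}
Four vertices span at most four colours exactly when they span two distinct pairs of equally coloured edges. A failure of any of (i)--(iv) gives two such pairs on at most four vertices.

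Conversely, suppose that four vertices $u,v,w,x$ span two such pairs. Each pair is a cherry or consists of disjoint edges. Two cherries violate (ii), and two pairs of disjoint edges violate (iv). Finally, consider a cherry $uv,uw$ and a pair of disjoint edges. If that pair is $vw,ux$ then (iii) fails, and otherwise (i) fails.
\end{proof}

A \emph{Steiner system} $S(2,k,x)$ is a set of $x$ points with a family of $k$-subsets, called blocks, such that any two points lie in exactly one block. A \emph{Pasch configuration} is a set of four blocks which meet pairwise in six distinct points. The next theorem is the case of strength two of the main result of~\cite{DP}.

\begin{thm}\label{t:dp}
Let $k\geq3$ and $g\geq2$. For all sufficiently large $x$ such that $k-1$ divides $x-1$ and $k(k-1)$ divides $x(x-1)$, there is an $S(2,k,x)$ in which any $i$ blocks, for $2\leq i\leq g$, cover more than $i(k-2)+2$ points.
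\end{thm}

A Pasch configuration covers $4k-6$ points. So for $g=4$ these systems contain no Pasch configuration.

Throughout the paper let $e=72000$. We call a prime $q$ \emph{suitable} if $q\equiv e+1\bmod 2e$. There are infinitely many suitable primes by Dirichlet's theorem. For each of them fix a primitive element $\omega$ of $\F_q$ and define the homomorphism $\kappa:\F_q^*\to\Z_e$ by $\kappa(\omega^i)=i$. We call $\kappa(y)$ the \emph{class} of $y$. Since $(q-1)/e$ is odd, $\kappa(-1)=e/2$.

The Lang--Weil theorem~\cite{LW} states that an absolutely irreducible variety of dimension $N$ over $\F_q$ has $q^N+O(q^{N-1/2})$ rational points. The implied constant depends only on the number of variables and on the number and degrees of the defining equations. We need the following standard consequence.

\begin{lem}\label{l:weil}
Let $P_1,\dots,P_s\in\Z[X_1,\dots,X_N]$ be non-constant, irreducible over $\Q$ and pairwise non-proportional. If $q$ is a sufficiently large suitable prime then, for all $k_1,\dots,k_s\in\Z_e$, there is a point of $\F_q^N$ at which each $P_i$ is non-zero and has class $k_i$.
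\end{lem}
\begin{proof}
For large $q$ the reductions of the $P_i$ are non-constant, squarefree and pairwise coprime over $\overline{\F}_q$. By Kummer theory, adjoining their $e$-th roots to $\overline{\F}_q(X_1,\dots,X_N)$ gives an extension of degree $e^s$. So the equations $Y_i^e=\omega^{-k_i}P_i$ for $1\leq i\leq s$, together with $ZP_1\cdots P_s=1$, define an absolutely irreducible variety of dimension $N$. It has a rational point when $q$ is large.
\end{proof}

\section{The lower bound}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Consider a good colouring of $K_n$ from a set of $k$ colours, some of which may be unused. Put $\Delta=n-1-k$ and $r=6k-5n-1$, so that $n=6\Delta+7+r$. Assume that $\Delta>0$, which will be true in each case below.

Suppose that the vertex $u$ is the centre of $t_u$ cherries and misses $m_u$ colours. There are $n-1-t_u$ colours at $u$, so $t_u=\Delta+m_u>0$. Hence $m_u\geq1$ by Lemma~\ref{l:char}(iii). Call an edge \emph{spare} if it is not in the triangle of any cherry, and let $\ell$ be the number of spare edges. Then $\ell+3\sum_ut_u=\binom n2$, which rearranges to
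\begin{equation}\label{e:slack}
\ell+3\sum_u(m_u-1)=rn/2.
\end{equation}
Suppose that the colour $c$ is missed by $\mu_c$ vertices and appears on $\ell_c$ spare edges and $b_c$ bases. Spare edges and bases are the single-edge components of the colour classes. Therefore
\begin{equation}\label{e:colour}
\mu_c+2b_c+2\ell_c\leq n\qquad\text{and}\qquad\mu_c+2b_c+2\ell_c\equiv n\bmod3.
\end{equation}

First suppose that $k\leq(5n+1)/6$. Then \eqref{e:slack} forces $r=0$, $\ell=0$ and $m_u=1$ for all $u$. All bases of cherries centred at $u$ have the one colour that $u$ misses, so $b_c=\mu_c(\Delta+1)$. By \eqref{e:colour} we have $\mu_c(2\Delta+3)\leq6\Delta+7$ and $\mu_c(2\Delta+3)\equiv1\bmod3$. Thus $\mu_c$ lies in $\{1,2\}$ and does not depend on $c$. This gives $n=\sum_c\mu_c\in\{k,2k\}$, which is impossible because $k=5\Delta+6$ and $n=6\Delta+7$. The first claim follows.

Now suppose that $n\equiv8$ or $10\bmod18$ and that $k=\lceil(5n+2)/6\rceil$. Then $r=1$ or $r=3$ respectively, and $3$ divides $\Delta$. Form a multigraph on the colours by adding, for each vertex $u$, a path through the $m_u$ colours that $u$ misses. Let $\Gamma$ be a component with $s$ colours. Let $V$ be the set of vertices whose missing colours lie in $\Gamma$, and put $\ell_\Gamma=\sum_{c\in\Gamma}\ell_c$. Summing the congruence in \eqref{e:colour} over $\Gamma$ gives
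\[
sn\equiv\sum_{u\in V}(m_u+2t_u)+2\ell_\Gamma\equiv2\ell_\Gamma\bmod3.
\]
Also $\sum_{u\in V}(m_u-1)\geq s-1$. So $\Gamma$ contributes at least $\ell_\Gamma+3(s-1)$ to the left side of \eqref{e:slack}.

If $n\equiv8\bmod18$ then $\ell_\Gamma\equiv s\bmod3$, and the contribution is at least $s$. Hence $k\leq n/2$. If $n\equiv10\bmod18$ then $\ell_\Gamma\equiv2s\bmod3$, and the contribution is at least $2s$. Hence $2k\leq3n/2$. Both conclusions are false.
\end{proof}

\section{Frames}\label{s:frames}

Let $C=\Z_3\cup\{\sigma,\tau\}$ and let $g_1,g_2$ be two further colours. Let $\Lambda$ be the following colouring of the complete graph on $\Z_6\cup\{\infty\}$.
\[
\begin{array}{c|ccccccc}
\text{colour}&0&1&2&\sigma&\tau&g_1&g_2\\\hline
&\infty4&\infty2&\infty0&03&02&01&04\\
\text{edges}&\infty5&\infty3&\infty1&15&14&23&13\\
&12&05&34&24&35&45&25
\end{array}
\]
The vertex $\alpha\in\Z_6$ misses the colour $\alpha\bmod3$. There are three cherries. Each has centre $\infty$ and a base of colour $g_1$, and $\infty$ misses $g_1$.

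There is no alternating cycle in $\Lambda$. Such a cycle through $\infty$ would contain two adjacent edges from $\{12,05,34\}$, but these edges are disjoint. Such a cycle avoiding $\infty$ would lie in the union of two disjoint perfect matchings of $K_6$, but that union is a $6$-cycle.

Let $X$ be a finite set of \emph{points}. We will colour the complete graph on $(X\times\Z_6)\cup\{\infty\}$ with the colours $(X\times C)\cup\{g_1,g_2\}$. We say that a vertex or colour $(y,\alpha)$ \emph{lies over} $y$ and has \emph{type} $\alpha$. An edge is \emph{long} if its ends lie over two different points. All other edges, including those at $\infty$, are \emph{short}.

\begin{defin}\label{d:frame}
Such a colouring is a \emph{frame} on $X$ if the following hold.
\begin{enumerate}[(F1)]
\item For each $y\in X$, the vertices over $y$ together with $\infty$ carry a copy of $\Lambda$, in which each $\gamma\in C$ is replaced by $(y,\gamma)$.
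\item The colour of a long edge lies over a point which is different from the points of both its ends.
\item The long edges are partitioned into triangles. Each consists of a cherry, with centre $(y,\alpha)$ say, and a base of colour $(y,\alpha\bmod3)$. For each colour, those of these cherries and bases which have that colour are pairwise vertex-disjoint.
\end{enumerate}
\end{defin}

A frame on $x$ points colours $K_{6x+1}$ with $5x+2$ colours.

\begin{lem}\label{l:kinds}
A frame is good if it has no alternating cycle. Any alternating cycle in a frame can be labelled $x_1x_2x_3x_4$ so that one of the following holds.
\begin{enumerate}[(a)]
\item All four edges are long.
\item The vertices $x_1,x_2$ lie over a point $y$, and $x_3,x_4$ lie over a point $z\neq y$.
\item The vertices $x_1,x_2$ lie over a point $y$, and $x_3x_4$ is a long edge whose colour lies over $y$.
\item We have $x_1=\infty$, the edge $x_3x_4$ is long, its colour lies over the point of $x_2$, and the colour of $x_2x_3$ lies over the point of $x_4$.
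\end{enumerate}
\end{lem}
\begin{proof}
By (F1) and (F2), the long edges of a colour $(y,\gamma)$ are vertex-disjoint from its short edges. The colours $g_1$ and $g_2$ form matchings. So the only cherries are those in (F3) and those in the copies of $\Lambda$, and conditions (i) and (ii) of Lemma~\ref{l:char} hold. Condition (iii) holds because $\infty$ misses $g_1$ and $(y,\alpha)$ misses $(y,\alpha\bmod3)$. This proves the first claim.

Now take an alternating cycle with a short edge $x_1x_2$, where $x_2$ lies over $y$. If the cycle contains $\infty$ then we can take $x_1=\infty$. Suppose that $x_3x_4$ is short. It is not in the copy of $\Lambda$ at $y$, since $\Lambda$ has no alternating cycle. So its colour is $g_1$ or $g_2$, and (b) holds. Suppose instead that $x_3x_4$ is long. Then its colour lies over $y$. If $x_1\neq\infty$ then (c) holds. If $x_1=\infty$ then $x_2x_3$ has the colour of $\infty x_4$, and (d) holds.
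\end{proof}

\begin{lem}\label{l:pbd}
Suppose that there is a good frame on $k$ points and an $S(2,k,x)$ with no Pasch configuration. Then there is a good frame on $x$ points.
\end{lem}
\begin{proof}
Place a copy of the good frame on each block. The copies agree on short edges, and each long edge lies in exactly one copy. An edge which meets a vertex over $z$ and has a colour over $y\neq z$ belongs to the block containing $y$ and $z$. It follows that we obtain a frame.

Suppose that it has an alternating cycle. It is enough to show that the points of its vertices lie in one block. This is clear in case (b) of Lemma~\ref{l:kinds}. In cases (c) and (d), the block of the edge $x_3x_4$ contains the point of $x_2$, as required.

In case (a), let $x_i$ lie over $y_i$ and let $B_i$ be the block containing $y_i$ and $y_{i+1}$, with subscripts modulo $4$. Let the colours of $x_1x_2$ and $x_2x_3$ lie over $u$ and $u'$. Then $u\in B_1\cap B_3$ and $u'\in B_2\cap B_4$, and neither $u$ nor $u'$ is one of the $y_i$. If $B_1=B_3$ then this block contains every $y_i$. If $B_1=B_2$ then this block contains $y_3$ and $u$, so it equals $B_3$. By symmetry we may therefore assume that the four blocks are distinct. Two of them share at most one point, so $y_1\neq y_3$, $y_2\neq y_4$ and $u\neq u'$. The blocks then form a Pasch configuration, which is a contradiction.
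\end{proof}

\section{Cycles of cyclotomic frames}\label{s:cyc}

Throughout this section let $q$ be a suitable prime. Let $G$ be the group of maps $y\mapsto hy+b$ of $\F_q$ with $\kappa(h)=0$. It acts on the vertices $\F_q\times\Z_6$ and the colours $\F_q\times C$ through the first coordinate. We will construct frames on $\F_q$ which are invariant under $G$.

Give the directed long edge from $(y,\alpha)$ to $(z,\beta)$ the \emph{label} $(\alpha,\beta,\kappa(z-y))$. The group $G$ acts regularly on the directed edges with a given label. Reversing an edge changes its label $(\alpha,\beta,k)$ to the different label $(\beta,\alpha,k+e/2)$. Hence there are $18e$ orbits of long edges, and $G$ acts regularly on each.

An \emph{incidence} is a pair consisting of a vertex $(z,\beta)$ and a colour $(y,\gamma)$ with $y\neq z$. Its \emph{label} is $(\beta,\gamma,\kappa(z-y))$. Again $G$ acts regularly on the incidences with a given label.

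\subsection{Starters}

A \emph{starter} consists of types $\alpha,\beta,\beta'\in\Z_6$ and $\gamma\in C$, together with three variables $v,w,c$. Different starters have different variables. When the variables are given values in $\F_q$, the starter describes a coloured triangle. It has centre $(0,\alpha)$, leaves $(v,\beta)$ and $(w,\beta')$, legs of colour $(c,\gamma)$, and a base of colour $(0,\alpha\bmod3)$. It has five incidences, three with the colour of the legs and two with the colour of the base. The labels of its edges and incidences are determined by the classes of its six \emph{basic forms}
\[
v,\qquad w,\qquad w-v,\qquad c,\qquad v-c,\qquad w-c.
\]

\begin{lem}\label{l:plan}
There is a set of $6e$ starters, with a target class for each basic form, such that the following hold.
\begin{enumerate}[(i)]
\item Every starter satisfies $\alpha\notin\{\beta,\beta'\}$ and $\gamma\neq\alpha\bmod3$.
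\item If every basic form is non-zero and has its target class, then the $18e$ edges of the starters lie in different orbits and their $30e$ incidences have different labels.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=e/12$. For each $\alpha\in\Z_6$ take the following numbers of starters with $\beta=\alpha+\delta$ and $\beta'=\alpha+\delta'$.
\[
\begin{array}{c|cccc|ccccc}
(\delta,\delta')&(1,1)&(2,2)&(4,4)&(5,5)&(3,3)&(1,4)&(2,5)&(2,4)&(1,5)\\\hline
\text{number}&m&m&m&m&2m&m&m&m&3m
\end{array}
\]
In the first four columns let $\gamma=\beta\bmod3$. In each of the other columns let $\gamma=\sigma$ for half of the starters and $\gamma=\tau$ for the rest. Then (i) holds.

We first choose the classes of the forms $v$ and $w$. Define
\[
L_1=L_5=\{0,\dots,6m-1\},\qquad L_2=L_3=L_4=\{6m,\dots,10m-1\}.
\]
For each $\alpha$ and each $\delta\neq0$ there are exactly $|L_\delta|$ legs with a centre of type $\alpha$ and a leaf of type $\alpha+\delta$. Give them the classes in $L_\delta$, once each. We have $L_{-\delta}=L_\delta$ and $L_\delta\cap(L_\delta+e/2)=\varnothing$, so the legs lie in different orbits. A leg with label $(\alpha,\beta,k)$ gives an incidence with the colour of the base, whose label is $(\beta,\alpha\bmod3,k)$. These labels are all different because $L_1\cap L_4=L_2\cap L_5=\varnothing$.

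Next consider the edges between types $\beta$ and $\beta+\delta$, for $\delta=0,1,2,3$. They form $6m,12m,12m,12m$ orbits respectively. The legs leave $6m,0,4m,4m$ of these orbits unused. By the table, these are exactly the numbers of bases joining the two types. So we can choose the classes of the forms $w-v$ to put one base in each unused orbit.

Finally fix a vertex type $\beta$ and a colour type $\gamma$. The number of unused labels $(\beta,\gamma,k)$ is $8m$ if $\gamma=\beta\bmod3$, is $2m$ if $\gamma$ is another element of $\Z_3$, and is $12m$ if $\gamma\in\{\sigma,\tau\}$. By the table, this is in each case the number of vertices of type $\beta$ in starters whose legs have colour type $\gamma$. So we can choose the classes of the forms $c$, $v-c$ and $w-c$ to use each of these labels once.
\end{proof}

We fix these starters from now on. Suppose that the hypothesis of Lemma~\ref{l:plan}(ii) holds. Then the images of the starter triangles under $G$ partition the long edges, and no incidence occurs twice among them. So (F2) and (F3) hold. Colouring the short edges as in (F1) gives a frame on $\F_q$.

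\subsection{Patterns}

An \emph{arc} is an edge of a starter with a chosen direction. The reverse of an arc $a$ is denoted by $\bar a$. If $a$ goes from the point $y$ to the point $z$ and its colour lies over $u$, then its \emph{ratio} is the rational function $\la_a=(u-y)/(z-y)$. We write $\lb_a=1-\la_a=\la_{\bar a}$, and we let $\kappa_a$ be the target class of $z-y$. The six ratios of a starter are
\begin{equation}\label{e:ratios}
\frac cv,\quad\frac{v-c}v,\qquad\frac cw,\quad\frac{w-c}w,\qquad\frac v{v-w},\quad\frac w{w-v}.
\end{equation}
Each directed long edge of our frame is the image of a unique arc $a$. If the edge goes from the point $y$ to the point $z$, then $\kappa(z-y)=\kappa_a$ and its colour lies over $y+\la_a(z-y)$.

Let $R$ be the ring obtained from the polynomial ring over $\Q$ in all the variables by inverting the basic forms. It is a unique factorisation domain in which every ratio is a unit. A \emph{prime} of $R$ will mean an irreducible polynomial, taken up to scalars, which is not a basic form. Its \emph{support} is the set of starters whose variables it involves. Let $U$ be the set of complex points at which no basic form vanishes.

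\begin{lem}\label{l:indep}
\begin{enumerate}[(i)]
\item The ratios of arcs on two different edges of a starter are algebraically independent. If a set of arcs uses at most two edges from each starter, then there is a point of $U$ at which all their ratios lie in the real interval $(0,1)$.
\item Let $\varphi$ and $\psi$ be non-constant units of $R$ in the variables of two different starters $T$ and $T'$, respectively. Then $\varphi+\psi$ is non-zero, it has a prime factor, and all its prime factors have support $\{T,T'\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Any two of $c/v$, $c/w$ and $v/(v-w)$ generate the field $\Q(c/v,c/w)$. This gives (i).

For (ii), the functions $\varphi$ and $-\psi$ take all but finitely many complex values on $U$, and they do so independently. So $\varphi+\psi$ vanishes at some but not all points of $U$, and hence has a prime factor. Suppose that such a factor involves only the variables of $T$. Fixing those variables at a zero of the factor in $U$ shows that $\psi$ is constant, which is false. The same argument applies to $T'$.
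\end{proof}

For arcs $a,b,h$ define
\[
D(a,b,h)=\la_a\la_b+\lb_b\lb_h\in R.
\]
By Lemma~\ref{l:indep}(i), this function is non-zero unless $a,b,h$ lie on the three different edges of a single starter. Note that $D(a,b,h)=D(\bar h,\bar b,\bar a)$. We call $(\bar h,\bar b,\bar a)$ the \emph{reverse} of $(a,b,h)$.

Let $\mathcal P$ consist of the basic forms and the prime factors of all non-zero functions of the forms
\begin{equation}\label{e:list}
D(a,b,h),\qquad\la_a-\la_b,\qquad1-\la_a\la_b.
\end{equation}
We scale the members of $\mathcal P$ to have integer coefficients. The finite set $\mathcal P$ does not depend on $q$. Each non-zero function in \eqref{e:list} is a rational constant times a product of integer powers of members of $\mathcal P$. We assume that $q$ is large enough for all these constants to be units modulo $q$.

An assignment of values in $\F_q$ to the variables is \emph{valid} if no member of $\mathcal P$ vanishes and every basic form has its target class. A valid assignment gives a frame. Under it, a function in \eqref{e:list} vanishes only if it is identically zero.

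\begin{defin}
A \emph{pattern} is a cyclic sequence $(a_1,a_2,a_3,a_4)$ of arcs such that, for each $i$, the head of $a_i$ has the same type as the tail of $a_{i+1}$, and the colours of $a_i$ and $a_{i+2}$ have the same type. We write $\la_i=\la_{a_i}$ and $D_i=D(a_{i+1},a_{i+2},a_{i+3})$. A pattern is \emph{exceptional} if some rotation of it has one of the forms
\[
(a,\bar a,b,\bar b),\qquad(a,b,a,b),\qquad(a,b,\bar a,\bar b),
\]
where $a$ and $b$ need not be distinct. It is \emph{live} if it is not exceptional and no $D_i$ is identically zero.
\end{defin}

Patterns play the role of the sequences of characters in~\cite[\S3]{All}. The next lemma reduces the existence of an alternating cycle to conditions on classes.

\begin{lem}\label{l:cycle}
Suppose that the frame given by a valid assignment has an alternating cycle. Then there is a live pattern and an element $k\in\Z_e$ such that
\begin{equation}\label{e:classes}
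\kappa_{a_i}=k+\kappa(D_i)+ie/2\qquad\text{for }i=1,2,3,4.
\end{equation}
\end{lem}
\begin{proof}
Label the cycle $x_1x_2x_3x_4$ as in Lemma~\ref{l:kinds}. Whenever $x_i\neq\infty$, let it lie over $y_i$. We consider the four cases of that lemma.

In case (b), direct the edges $x_2x_3$ and $x_1x_4$ from $y$ to $z$, and let their arcs be $a$ and $b$. The edges have the same colour, so $\la_a-\la_b$ vanishes. By \eqref{e:ratios} we have $a=b$. Then $x_1$ and $x_2$ have the same type, so $x_1=x_2$, which is false.

In case (d), let $a$ and $b$ be the arcs of the edges from $x_3$ to $x_4$ and from $x_3$ to $x_2$. Then $y_2-y_3=\la_a(y_4-y_3)$ and $y_4-y_3=\la_b(y_2-y_3)$. So $1-\la_a\la_b$ vanishes. This is impossible, since that function is non-zero by Lemma~\ref{l:indep}(i).

In cases (a) and (c) put $d_i=y_{i+1}-y_i$. Let $a_i$ be the arc of the edge from $x_i$ to $x_{i+1}$ whenever this edge is long. Opposite edges have colours over the same point, so
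\begin{equation}\label{e:system}
d_1+d_2+d_3+d_4=0,\qquad\lb_1d_1+d_2+\la_3d_3=0,\qquad\lb_2d_2+d_3+\la_4d_4=0.
\end{equation}
In case (c) we have $d_1=0$, and the term $\lb_1d_1$ is omitted. Direct expansion shows that the signed $3\times3$ minors of this system are $D_1,-D_2,D_3,-D_4$.

In case (c) the differences $d_2,d_3,d_4$ are non-zero, so $D(a_2,a_3,a_4)$ vanishes. Hence $a_2,a_3,a_4$ lie on the three different edges of one starter. The colours of $a_2$ and $a_4$ have the same type. By Lemma~\ref{l:plan}(i), these two arcs are the legs and $a_3$ is the base. So $x_3$ and $x_4$ have the types of the leaves, while $x_1$ and $x_2$ both have the type of the centre. Again $x_1=x_2$.

Therefore case (a) holds, and $(a_1,a_2,a_3,a_4)$ is a pattern. It is impossible for every three consecutive arcs to lie on the three different edges of a starter. So some $D_i$ is non-zero, and \eqref{e:system} has rank three. Hence $d_i=(-1)^itD_i$ for some $t\in\F_q^*$. It follows that no $D_i$ is zero and that \eqref{e:classes} holds with $k=\kappa(t)$.

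It remains to show that the pattern is not exceptional. For $(a,\bar a,b,\bar b)$ and $(a,b,a,b)$ we have $D_1=D_2$, so $y_1=y_3$. In both cases $x_1$ and $x_3$ have the same type, so they coincide, which is false.

For $(a,b,\bar a,\bar b)$, the two ends of $b$ have the same type. Also $D_1=\la_b$ and $D_3=\lb_b$, so \eqref{e:classes} gives $\kappa(-\la_b)=\kappa(\lb_b)$. Suppose that $b$ goes from $y$ to $z$ and that its colour lies over $u$. Then $y-u=-\la_b(z-y)$ and $z-u=\lb_b(z-y)$ have the same class. So the incidences of the two ends of $b$ with its colour have the same label, contrary to Lemma~\ref{l:plan}(ii).
\end{proof}

\subsection{Patterns which use at most two starters}

\begin{lem}\label{l:two}
Let $S$ be the set of starters used by a live pattern, and suppose that $|S|\leq2$. Then there are $i,j$ and a prime with support $S$ which divides $D_i$ but not $D_j$.
\end{lem}
\begin{proof}
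First suppose that $|S|=1$. By Lemma~\ref{l:plan}(i), opposite arcs are both legs or both lie on the base. Legs and the base cannot alternate, since the centre does not have the type of a leaf. So either all four arcs lie on the base or all four are legs.

Suppose that they lie on the base. As the pattern is not exceptional, it is a rotation of $(a,a,a,\bar a)$. Then $D_1=\la_a$ is a unit and $D_4=(v^2+w^2)/(v-w)^2$ is not.

Suppose that they are legs. They alternately leave and enter the centre. As the pattern is not exceptional, one leg occurs three times. So the pattern is a rotation of $(a,\bar a,a,\bar b)$, where $a$ and $b$ are different legs, both leaving or both entering the centre. Then $D_4=2\la_a\lb_a$ is a unit. However $D_2=\la_a\lb_b+\la_b\lb_a$ is not a unit, since it vanishes at the points of $U$ where $\la_a=2$ and $\la_b=2/3$.

Now let $S=\{T,T'\}$. We will use the fact that $\la_a\la_b/\lb_b$ is non-constant for any arcs $a,b$ of one starter, and that $\lb_a/\la_b$ is non-constant unless $b=\bar a$. Both claims follow from Lemma~\ref{l:indep}(i) for arcs on different edges, and are immediate for arcs on the same edge. Up to rotation there are three cases.

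\emph{Case 1: only $a_4$ belongs to $T'$.} We have $D_1=\lb_3(\la_2\la_3/\lb_3+\lb_4)$. By Lemma~\ref{l:indep}(ii) this has a prime factor with support $S$. That prime does not divide $D_4$, which involves only $T$.

\emph{Case 2: $a_1,a_2$ belong to $T$ and $a_3,a_4$ belong to $T'$.} As the pattern is not exceptional, we may assume by symmetry that $a_2\neq\bar a_1$. Write
\[
D_1=\la_3(\la_2+\varphi),\qquad D_2=\lb_4(\lb_1+\psi),\qquad\text{where }\varphi=\lb_3\lb_4/\la_3\text{ and }\psi=\la_3\la_4/\lb_4.
\]
The unit $\varphi$ is non-constant, so all prime factors of $D_1$ have support $S$. It therefore suffices to find a point of $U$ with $D_1=0\neq D_2$. Give the variables of $T'$ generic values and put $\la_2=-\varphi$. If $a_1$ and $a_2$ lie on different edges then we can choose $\la_1$ so that $D_2\neq0$. Otherwise $a_1=a_2$, and $\lb_1+\psi=1+\varphi+\psi$. This is generically non-zero, because it is positive when $\la_3,\la_4\in(0,1)$.

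\emph{Case 3: $a_1,a_3$ belong to $T$ and $a_2,a_4$ belong to $T'$.} Here
\[
D_1=\la_2\lb_3(\la_3/\lb_3+\lb_4/\la_2),\qquad D_2=\la_3\la_4+\lb_4\lb_1.
\]
If $a_4\neq\bar a_2$ then Lemma~\ref{l:indep}(ii) applies to $D_1$. Suppose that $a_3=\bar a_1$. Then $a_4\neq\bar a_2$, since the pattern is not exceptional. Also $D_2=\lb_1$ is a unit, so we are done.

By symmetry we may now assume that $a_3\neq\bar a_1$ and $a_4\neq\bar a_2$. We cannot have both $a_3=a_1$ and $a_4=a_2$, so we may also assume that $a_1$ and $a_3$ lie on different edges. Give the variables of $T'$ generic values, choose $\la_3$ so that $D_1=0$, and then choose $\la_1$ so that $D_2\neq0$. This shows that some prime factor of $D_1$ does not divide $D_2$.
\end{proof}

\subsection{Triples from three starters}

We call a triple of arcs \emph{separated} if its members belong to three different starters.

\begin{lem}\label{l:three}
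If $(a,b,h)$ is separated then $D(a,b,h)$ is a unit times a prime whose support has size three. Two separated triples give the same prime only if they are equal or are reverses of each other.
\end{lem}
\begin{proof}
Write $\la_a=A_1/B_1$, $\la_b/\lb_b=A_2/B_2$ and $1/\lb_h=A_3/B_3$. Here $A_i$ and $B_i$ are, up to sign, two different basic forms of the $i$-th starter. Then $D(a,b,h)$ is a unit times
\[
P=A_1A_2A_3+B_1B_2B_3.
\]
The six forms are linearly independent, so $P$ is irreducible and involves all three starters.

The derivatives of $P$ with respect to the variables of the first starter span the space generated by $A_2A_3$ and $B_2B_3$. The only reducible members of this space are the multiples of these two products. So $P$ determines its two terms. Hence the prime determines the function
\[
\theta=\frac{A_1A_2A_3}{B_1B_2B_3}=\la_a\cdot\frac{\la_b}{\lb_b}\cdot\frac1{\lb_h}
\]
up to inversion. Inverting $\theta$ corresponds to reversing the triple.

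It remains to see that $\theta$ determines the triple. As $g$ runs over the six arcs of a starter, the $18$ functions $\la_g$, $\la_g/\lb_g$ and $1/\lb_g$ are, up to sign, the $18$ quotients of two different members of one of the sets
\[
\{c,\,v-c,\,v\},\qquad\{c,\,w-c,\,w\},\qquad\{v,\,w,\,w-v\}.
\]
No two of these quotients are proportional. So the factor of $\theta$ belonging to each starter determines both an arc and its position in the triple.
\end{proof}

\section{Good colourings}\label{s:proofs}

In this section we choose the classes of the members of $\mathcal P$ so that \eqref{e:classes} fails for every live pattern. Our upper bounds then follow.

\begin{thm}\label{t:seed}
There is a good frame on $q$ points for every sufficiently large suitable prime $q$.
\end{thm}
\begin{proof}
Fix a suitable prime $q$ which is large enough for \S\ref{s:cyc} and for Lemma~\ref{l:weil} to apply to $\mathcal P$. Give the basic forms their target classes. Any choice of classes for the primes in $\mathcal P$ is then realised by a valid assignment. The class of a non-zero function $D(a,b,h)$ is a constant plus the sum of the classes of its prime factors, counted with multiplicity. By Lemmas~\ref{l:kinds} and~\ref{l:cycle}, it suffices to make \eqref{e:classes} fail for every live pattern and every $k$.

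We first treat the sets $S$ consisting of one starter, and then those consisting of two starters. When we reach $S$, the primes whose support is a proper subset of $S$ already have classes. Choose the classes of the primes with support $S$ independently and uniformly from $\Z_e$.

Consider a live pattern which uses exactly the starters in $S$. Take $i,j$ and a prime $P$ as in Lemma~\ref{l:two}. The numerator of $D_i$ has degree at most three, so $P$ has multiplicity $1$, $2$ or $3$ in $D_i$. Condition \eqref{e:classes} prescribes the value of $\kappa(D_i)-\kappa(D_j)$. Whatever the other classes are, at most three classes for $P$ give that value. There are at most $12^4$ patterns to consider, and $3\cdot12^4=62208<e$. So some choice makes \eqref{e:classes} fail for all of them, and we fix such a choice.

The remaining primes in $\mathcal P$ come from separated triples. For such a triple define
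\[
\pi(a,b,h)=\kappa(D(a,b,h))+\kappa_a+\kappa_b+\kappa_h\ \bmod e/2.
\]
This is unchanged by reversal, so we identify each triple with its reverse. By Lemma~\ref{l:three} we can then prescribe the values of $\pi$ arbitrarily. If a pattern satisfies \eqref{e:classes}, then every separated triple of consecutive arcs in it has the same value of $\pi$, namely $\sum_i\kappa_{a_i}-k$.

A pattern using exactly three starters has two separated triples of consecutive arcs, and we claim that they are different. If $a_1$ and $a_2$ share a starter, then the triples are $(a_2,a_3,a_4)$ and $(a_3,a_4,a_1)$, whose middle arcs belong to different starters. If $a_1$ and $a_3$ share a starter, then the triples are $(a_2,a_3,a_4)$ and $(a_4,a_1,a_2)$. These are not equal since $a_2\neq a_4$, and are not reverses since $a_4\neq\bar a_4$. This proves the claim.

Form a graph on the separated triples by joining the two triples of each such pattern. A triple extends to at most $18$ such patterns, so the graph has maximum degree at most $18$.

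Fix a linear order on the starters. Since $e/2=36000$, we can choose the values of $\pi$ greedily so that
\begin{enumerate}[(1)]
\item adjacent triples receive different values, and
\item $\pi(a,b,h)$ is odd exactly when the starter of $b$ comes after the starters of both $a$ and $h$.
\end{enumerate}
By (1), condition \eqref{e:classes} fails for patterns with three starters. In a pattern with four starters, the last starter is in the middle of one triple of consecutive arcs and at an end of another. So \eqref{e:classes} fails by (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
For $x\geq2$, Theorem~\ref{t:lower} gives $f(6x+1,4,5)\geq\lceil(30x+7)/6\rceil=5x+2$. So equality holds whenever there is a good frame on $x$ points. Part (i) now follows from Theorem~\ref{t:seed}.

For (ii), fix one prime $q$ for which there is a good frame on $q$ points, and put $M=q(q-1)$. By Theorem~\ref{t:dp}, for all sufficiently large $x\equiv1\bmod M$ there is an $S(2,q,x)$ with no Pasch configuration. Lemma~\ref{l:pbd} then provides a good frame on $x$ points.
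\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each sufficiently large $n$ there is an integer $x$ covered by Theorem~\ref{t:exact}(ii) such that $n\leq6x+1\leq n+6M$. Deleting vertices from a good colouring leaves a good colouring. Hence
\[
f(n,4,5)\leq5x+2\leq5n/6+5M+2.
\]
The finitely many other values of $n$ only affect the constant $C_0$. Theorem~\ref{t:lower} supplies the matching lower bound.
\end{proof}

\section{Conclusion}\label{s:conc}

We have determined $f(n,4,5)$ to within an additive constant for all $n$, and exactly on an arithmetic progression. We conjecture that the obstructions in \S\ref{s:lower} are the only ones for large $n$. That is, we expect that for all sufficiently large $n$,
\[
f(n,4,5)=\begin{cases}
\lceil(5n+2)/6\rceil+1&\text{if }n\equiv8\text{ or }10\bmod18,\\
\lceil(5n+2)/6\rceil&\text{otherwise}.
\end{cases}
\]
A proof along the lines of this paper would need substitutes for $\Lambda$ in the other residue classes, and good frames on many more numbers of points.

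Our argument gives good frames only over very large fields. By Lemma~\ref{l:pbd} and Theorem~\ref{t:dp}, a single good frame on $k\geq4$ points shows that $f(n,4,5)\leq5n/6+5k(k-1)+2$ for all large $n$. It would therefore be useful to find a small example.

\end{document}
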